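\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\F}{{\mathbb F}_2}
\newcommand{\cP}{{\cal P}}

\title{\Large\sc Unistochastic polytopes and self-orthogonal codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A bistochastic matrix $M$ is {\em unistochastic} if $M_{xy}=|U_{xy}|^2$ for some unitary matrix $U$. It is {\em orthostochastic} if $U$ can be chosen real. Thus unistochastic matrices are the tables of transition probabilities between two orthonormal bases.

In matrix theory, these matrices relate the diagonal of a normal matrix to its spectrum, and they govern the convexity of generalized numerical ranges \cite{AYP}. In physics, they appear in the study of quantum graphs, of particle mixing and of complex Hadamard matrices \cite{BEKTZ}. For $n=3$, unistochastic $n\times n$ matrices are recognized by triangle inequalities. No comparable description is known for larger $n$.

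By Birkhoff's theorem, the bistochastic matrices form the convex hull of the permutation matrices. Every permutation matrix is unistochastic, but the unistochastic set is not convex for $n\ge 3$. This raises the problem of finding all sets of permutation matrices whose convex hull is entirely unistochastic. Au-Yeung and Cheng studied it in 1991 \cite{AYC}. (They use the word ``orthostochastic'' for what is called unistochastic here.) They showed that any two matrices $P,Q$ in such a set must be {\em complementary}, which means that $(P^{-1}Q)^2=I$. They proved that this condition is sufficient for $n\le 15$ and for sets of at most three matrices, and they asked whether it is always sufficient.

Chterental and \DJ okovi\'c \cite{CD} recalled the question and used the Hurwitz--Radon theorem to show that its real analogue fails for $n\ge 16$. The complex case has an additional difficulty. Over the reals there are only finitely many choices of signs, whereas complex phases can vary with the coefficients of the convex combination. Another closely related work is that of Alon and Zheng \cite{AZ} on Hermitian signings of Cayley graphs of $\F^k$. They do not discuss unistochastic matrices, but their argument against signings for large Sidon sets can be adapted to give a negative answer in some large orders. Neither argument says which sets have a unistochastic convex hull.

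In this paper, we determine these sets for all $n$. A set of pairwise complementary permutation matrices splits into blocks, and we attach a binary linear code to every block. We prove that the convex hull is unistochastic if and only if all these codes are {\em self-orthogonal}, and that it is orthostochastic if and only if they are all {\em doubly even} (Theorem \ref{main}). In particular, the question of Au-Yeung and Cheng has a negative answer for every $n\ge 16$. Their condition is sufficient for six matrices of any order, and it fails for seven (Corollary \ref{threshold}). No condition on subsets of bounded size can replace it (Corollary \ref{helly}).

The proof regards a matrix with prescribed moduli as a weighted sum of monomial involutions acting on the vertices of a bipartite graph. Words of the code correspond to closed walks in the graph, so the corresponding products of involutions are diagonal and commute. Unitarity makes many of the involutions anticommute. If the code is self-orthogonal, these two requirements are compatible, and an induced representation gives a single formula for the whole convex hull. The real form of this construction is known from the classification of Adinkras by doubly even codes, due to Doran et al.\ \cite{DFG}. Sums of anticommuting monomial matrices are also the tool of \cite{Hu} and \cite{AZ}.

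The main step is the converse. Unitarity does not force all the involutions to anticommute, because words of weight four allow cancellations between different pairs. We pass to a smallest subset on which the code fails to be self-orthogonal and show that it consists of three parts of odd size (Lemma \ref{three}). On this subset, one large coefficient suppresses all the cancellations that matter, and a parity count gives a contradiction.

We then examine the smallest counterexample. It contains a one-parameter family of $16\times 16$ matrices, and we find the exact parameter at which the family leaves the unistochastic set (Theorem \ref{rook}). Finally, we apply the criterion to Sidon sets and decide which of their Cayley graphs have a unitary signing in the sense of \cite{AZ}.

\section{Algebraic preliminaries}

\subsection{Complementary permutations}\label{compl}

For a permutation $\sigma$, let $P_\sigma$ be the matrix with entries $1$ at the positions $(\sigma x,x)$ and $0$ elsewhere. Multiplication by permutation matrices preserves the classes of unistochastic and orthostochastic matrices. We include the short proof of the known necessary condition.

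\begin{Lemma}\label{necessary}{\rm \cite{AYC}}
If $P$ and $Q$ are permutation matrices and $\frac12(P+Q)$ is unistochastic, then $P$ and $Q$ are complementary.
\end{Lemma}
\begin{proof}
We may assume that $P=I$ and $Q=P_\tau$. Suppose that $\tau^2x\ne x$. The columns $x$ and $\tau x$ have supports $\{x,\tau x\}$ and $\{\tau x,\tau^2x\}$, which have exactly one common point. Two vectors with such supports cannot be orthogonal.
\end{proof}

Let $\cP=\{P_{\sigma_1},\dots,P_{\sigma_m}\}$ be a non-empty set of pairwise complementary matrices, and put $\tau_i=\sigma_1^{-1}\sigma_i$. Both $\tau_i$ and $\tau_i\tau_j=\sigma_i^{-1}\sigma_j$ have square $1$. Hence the $\tau_i$ commute and generate an elementary abelian $2$-group. We call its orbits the {\em blocks} of $\cP$.

On each block, the group acts through a quotient $V\simeq\F^k$, and the action of $V$ is simply transitive. After choosing a base point, we identify the block with $V$. Then $\tau_i$ acts as the translation by a vector $s_i$. Let $S\subset V$ be the set of these vectors, with repetitions discarded. It contains $s_1=0$ and spans $V$.

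For a probability distribution $t$ on $S$, extended by zero to $V$, define
$$
M_t=\big(t(x+y)\big)_{x,y\in V}.
$$

\begin{Lemma}\label{blocks}
The convex hull of $\cP$ is unistochastic if and only if, for every block, all the matrices $M_t$ are unistochastic. The same holds for orthostochastic matrices.
\end{Lemma}
\begin{proof}
A convex combination $\sum c_iP_{\tau_i}$ is the direct sum, over the blocks, of the matrices $M_t$ with $t(s)=\sum_{i:\,s_i=s}c_i$. On a given block, every $t$ arises in this way. A unitary matrix with these squared moduli is block diagonal too. So the direct sum is unistochastic, or orthostochastic, exactly when all its summands are.
\end{proof}

\subsection{The code of a block}\label{codes}

We regard the subsets of a finite set as vectors over $\F$. Addition is the symmetric difference, and the scalar product is $\langle A,B\rangle=|A\cap B|\bmod 2$. A {\em code} is a linear subspace. Its elements are called {\em words}, and $|A|$ is the {\em weight} of a word $A$. A code is {\em self-orthogonal} if $\langle A,B\rangle=0$ for all its words $A,B$. It is {\em doubly even} if all its weights are divisible by $4$.

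\medskip
{\bf Definition.} The {\em code of a block} is the space of affine dependencies of $S$:
$$
C(S)=\Big\{A\subset S\ :\ |A|\mbox{ is even},\ \sum_{s\in A}s=0\Big\}.
$$

Choosing another element of $\cP$ in the role of $P_{\sigma_1}$ translates $S$ and does not change the code. There are no words of weight $2$, because the elements of $S$ are distinct.

The map $A\mapsto\sum_{s\in A}s$ takes the even subsets of $S$ onto $V$, and its kernel is $C(S)$. Therefore
\begin{equation}\label{dim}
\dim C(S)=|S|-k-1,
\end{equation}
and the code determines the pair $(V,S)$ up to affine isomorphism.

Conversely, let $C$ be a code on $\{1,\dots,m\}$ whose weights are all even and different from $2$. Let $V$ be the space of even subsets modulo $C$, and let $s_i$ be the class of $\{1\}+\{i\}$. The $s_i$ are distinct, they span $V$, and their code is $C$. So every such code comes from a set of $m$ pairwise complementary matrices with a single block.

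\subsection{Clifford systems of translations}

Let $W$ be a finite vector space over $\F$. We say that a matrix with rows and columns indexed by $W$ has {\em degree} $w$ if its entry at $(x,y)$ vanishes whenever $x+y\ne w$. Degrees add under multiplication, and the matrices of degree $0$ are the diagonal ones.

\medskip
{\bf Definition.} A {\em signed translation} by $w$ is a Hermitian matrix of degree $w$ whose entries at the positions $(x,x+w)$ have modulus $1$. A {\em Clifford system} on a subset $T\subset W$ is a family of pairwise anticommuting matrices $R_s$, $s\in T$, where $R_s$ is a signed translation by $s$.
\medskip

Every signed translation is unitary and has square $I$. Put
$$
L(T)=\Big\{A\subset T\ :\ \sum_{s\in A}s=0\Big\}.
$$
The next proposition is a variant of the construction of Adinkras from codes. Its real case, for codes with even weights, is essentially contained in \cite{DFG}.

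\begin{Proposition}\label{clifford}
Suppose that $T$ spans $W$. A Clifford system on $T$ exists if and only if
\begin{equation}\label{condC}
|A\cap B|\equiv|A|\,|B|\pmod 2\qquad\mbox{for all }A,B\in L(T).
\end{equation}
In this case its non-zero entries can be chosen among $\pm1,\pm i$. A real Clifford system exists if and only if
\begin{equation}\label{condR}
|A|\equiv 0\mbox{ or }1\pmod 4\qquad\mbox{for all }A\in L(T).
\end{equation}
\end{Proposition}
\begin{proof}
Consider the Clifford algebra with anticommuting generators $\gamma_s$, $s\in T$, such that $\gamma_s^2=1$. Order $T$, and let $\gamma_A$ be the ordered product of the $\gamma_s$ with $s\in A$. Then
\begin{equation}\label{signs}
\gamma_A\gamma_B=(-1)^{|A||B|-|A\cap B|}\gamma_B\gamma_A,\qquad \gamma_A^2=(-1)^{|A|(|A|-1)/2}.
\end{equation}

Given a Clifford system, the ordered products $R_A$ satisfy the same relations, and $R_A$ is diagonal for $A\in L(T)$. Diagonal matrices commute, which gives (\ref{condC}). A real diagonal unitary matrix has square $I$, which gives (\ref{condR}).

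For the converse, let $E$ be the group of all elements $\pm\gamma_A$. The homomorphism $E\to W$, $\pm\gamma_A\mapsto\sum_{s\in A}s$, is surjective. Its kernel is
$$
K=\{\pm\gamma_A\ :\ A\in L(T)\}.
$$
By (\ref{signs}), condition (\ref{condC}) says that $K$ is abelian, and condition (\ref{condR}) says that $K$ has exponent $2$. In either case $K$ has a character $\chi$ with $\chi(-1)=-1$. Its values are fourth roots of unity, and under (\ref{condR}) they are real.

Consider the space of functions $f:E\to{\mathbb C}$ such that $f(hg)=\chi(h)f(g)$ for all $h\in K$, and define operators on it by
$$
(R_sf)(g)=f(g\gamma_s).
$$
They have square $I$, and they anticommute because $f(-g)=-f(g)$. Choose an element $g_w\in E$ over each $w\in W$, and use the values $f(g_w)$ as coordinates. We have $g_w\gamma_s=h_{w,s}\,g_{w+s}$ with $h_{w,s}\in K$, so
$$
(R_sf)(g_w)=\chi(h_{w,s})f(g_{w+s}).
$$
Thus the matrix of $R_s$ is unitary of degree $s$, and its non-zero entries are values of $\chi$. Since its square is $I$, it is Hermitian.
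\end{proof}

\section{Obstructions on a single block}

In this section we fix a block, with its space $V$ and its subset $S$. We write $\{R,R'\}=RR'+R'R$ for the anticommutator of two matrices and $\|\cdot\|$ for the operator norm.

\subsection{Equations for the phases}

Put $W=V\oplus\F$ and $\widehat S=\{(s,1):s\in S\}$. The set $\widehat S$ spans $W$, and $L(\widehat S)$ is identified with $C(S)$.

\begin{Lemma}\label{phases}
Let $t$ be a probability distribution with support $S'\subset S$, and suppose that $M_t$ is unistochastic. Then there are signed translations $R_s$ by $(s,1)$, $s\in S'$, such that for every non-zero $v\in V$
\begin{equation}\label{unitarity}
\sum_{s+s'=v}\sqrt{t(s)t(s')}\ \{R_s,R_{s'}\}=0.
\end{equation}
Here the sum is over unordered pairs in $S'$. If $M_t$ is orthostochastic, the $R_s$ can be chosen real. For every word $A\in C(S)$ contained in $S'$, the product of the $R_s$, $s\in A$, taken in any order, is diagonal.
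\end{Lemma}
\begin{proof}
Let $U$ be a unitary matrix with $|U_{xy}|^2=t(x+y)$. The matrix
$$
\widehat U=\begin{pmatrix}0&U\\U^*&0\end{pmatrix}
$$
is indexed by $W$, is Hermitian, and satisfies $\widehat U^2=I$. Its decomposition by degrees has the form $\widehat U=\sum_{s\in S'}\sqrt{t(s)}\,R_s$, where $R_s$ is a signed translation by $(s,1)$. Equation (\ref{unitarity}) is the component of degree $(v,0)$ of the identity $\widehat U^2=I$. The product over a word has degree $0$.
\end{proof}

Two different pairs with the same sum are disjoint, and their union is a word of weight $4$. Hence $R_s$ and $R_{s'}$ anticommute whenever $s\ne s'$ and no word of weight $4$ inside $S'$ contains both $s$ and $s'$. This already suffices in the real case.

\begin{Proposition}\label{real}
If $C(S)$ is not doubly even, then some $M_t$ is not orthostochastic.
\end{Proposition}
\begin{proof}
Among the words with $|A|\equiv2\pmod4$, choose one of least weight. It contains no word $D$ of weight $4$, since otherwise $A+D$ would be a smaller word of the same kind. Let $t$ be the uniform distribution on $A$, and suppose that $M_t$ is orthostochastic. The real matrices $R_s$, $s\in A$, of Lemma \ref{phases} anticommute pairwise. By (\ref{signs}), their product has square $-I$. This is impossible for a real diagonal matrix.
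\end{proof}

\subsection{Minimal codes that are not self-orthogonal}

In the complex case, words of weight $4$ cannot always be avoided. The following lemma controls their position.

\begin{Lemma}\label{three}
If $C(S)$ is not self-orthogonal, then there are disjoint subsets $X,Y,Z\subset S$, each of odd size, such that the non-zero words contained in $X\cup Y\cup Z$ are exactly
$$
X\cup Y,\qquad X\cup Z,\qquad Y\cup Z.
$$
At most one of the three subsets has a single element.
\end{Lemma}
\begin{proof}
Choose words $A,B$ with $\langle A,B\rangle=1$ and with $|A\cup B|$ as small as possible. Put $X=A\cap B$, $Y=A\setminus B$ and $Z=B\setminus A$. These sets have odd size, because $|X|$ is odd and $|A|$, $|B|$ are even. Their pairwise unions are $A$, $B$ and $A+B$.

Suppose that a word $D\subset A\cup B$ is not in the span of $A$ and $B$. All weights are even, so every word is orthogonal to itself. Hence the non-zero word
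$$
D'=D+\langle D,B\rangle A+\langle D,A\rangle B
$$
is orthogonal to $A$, $B$ and $D'$. Take $s\in D'$, and add $D'$ to those of $A,B$ that contain $s$. The two resulting words still have scalar product $1$, and they lie in $(A\cup B)\setminus\{s\}$. This contradicts the choice of $A$ and $B$.

The last assertion holds because there are no words of weight $2$.
\end{proof}

\subsection{The parity obstruction}

\begin{Proposition}\label{complex}
If $C(S)$ is not self-orthogonal, then some $M_t$ is not unistochastic.
\end{Proposition}
\begin{proof}
Take the parts $X,Y,Z$ of Lemma \ref{three}, and put $S'=X\cup Y\cup Z$. If one of the parts consists of a single element $o$, give $o$ the mass $49$. Give every other element of $S'$ the mass $1$, and normalize to obtain $t$. Suppose that $M_t$ is unistochastic, and let $R_s$ be the matrices of Lemma \ref{phases}.

Let $s$ and $s'$ lie in different parts. The only word inside $S'$ that contains both of them is the union of these two parts. If this union has more than four elements, then $\{R_s,R_{s'}\}=0$. Otherwise the two parts have sizes $1$ and $3$, so we may assume that $s=o$. Denote by $r,r'$ the two remaining elements of the union. Equation (\ref{unitarity}) reads
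$$
7\{R_o,R_{s'}\}+\{R_r,R_{r'}\}=0,
$$
and hence $\|\{R_o,R_{s'}\}\|\le 2/7$. There are at most six pairs of this second kind. Summing over all unordered pairs of elements in different parts, we get
\begin{equation}\label{small}
\sum\|\{R_s,R_{s'}\}\|\le\frac{12}{7}.
\end{equation}

Fix an order in each part, and let $R_X,R_Y,R_Z$ be the corresponding products. The matrices $R_XR_Y$ and $R_XR_Z$ are diagonal, so they commute. Cancelling $R_X$ on the left gives
\begin{equation}\label{equal}
R_YR_XR_Z=R_ZR_XR_Y.
\end{equation}

The product on the left can be rearranged into the product on the right by exchanges of adjacent factors, in which every pair of factors from different parts is exchanged exactly once. The number of exchanges is
$$
|X||Y|+|X||Z|+|Y||Z|,
$$
which is odd. All factors are unitary. So exchanging $R_s$ with $R_{s'}$ turns a product into its negative, up to an error of norm $\|\{R_s,R_{s'}\}\|$. It follows from (\ref{small}) that
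$$
\|R_YR_XR_Z+R_ZR_XR_Y\|\le\frac{12}{7}.
$$
By (\ref{equal}), this norm equals $2$, a contradiction.
\end{proof}

\section{Classification of unistochastic convex hulls}

\subsection{The main result}

\begin{Theorem}\label{main}
Let $\cP$ be a non-empty set of $n\times n$ permutation matrices.
\begin{itemize}
\item[{\rm (i)}] All convex combinations of elements of $\cP$ are unistochastic if and only if these elements are pairwise complementary and the code of every block is self-orthogonal.
\item[{\rm (ii)}] All convex combinations of elements of $\cP$ are orthostochastic if and only if these elements are pairwise complementary and the code of every block is doubly even.
\end{itemize}
When the condition holds, on every block there are monomial matrices $U_s$, $s\in S$, such that $\sum_s\sqrt{t(s)}\,U_s$ is a unitary matrix with squared moduli $M_t$ for every $t$. Their non-zero entries are among $\pm1,\pm i$ in case {\rm (i)} and among $\pm1$ in case {\rm (ii)}.
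\end{Theorem}
\begin{proof}
The conditions are necessary by Lemmas \ref{necessary} and \ref{blocks} and Propositions \ref{real} and \ref{complex}.

By Lemma \ref{blocks}, it is enough to prove sufficiency on one block. All weights in $L(\widehat S)=C(S)$ are even. So (\ref{condC}) holds if $C(S)$ is self-orthogonal, and (\ref{condR}) holds if it is doubly even. Proposition \ref{clifford} gives a Clifford system on $\widehat S$ with the required entries. Its members have the form
$$
R_{(s,1)}=\begin{pmatrix}0&U_s\\U_s^*&0\end{pmatrix},
$$
where $U_s$ has entries of modulus $1$ at the positions $(x,x+s)$ and zeros elsewhere. Since they anticommute, $\big(\sum\sqrt{t(s)}\,R_{(s,1)}\big)^2=I$. This means that $\sum\sqrt{t(s)}\,U_s$ is unitary. Its entry at $(x,y)$ has squared modulus $t(x+y)$.
\end{proof}

The criterion can be checked by Gaussian elimination over $\F$. Indeed, self-orthogonality can be tested on a basis, and a code is doubly even exactly when it is self-orthogonal and the weights of a basis are divisible by $4$.

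\subsection{The question of Au-Yeung and Cheng}

The next corollary includes the positive result of \cite{AYC} for $n\le15$ and shows that its range cannot be extended.

\begin{Corollary}\label{threshold}
Consider sets of $m$ pairwise complementary $n\times n$ permutation matrices.
\begin{itemize}
\item[{\rm (i)}] If $n\le15$ or $m\le6$, the convex hull is unistochastic. For every $n\ge16$, there is a set with $m=7$ whose convex hull is not unistochastic.
\item[{\rm (ii)}] If $n\le15$ or $m\le5$, the convex hull is orthostochastic. For every $n\ge16$, there is a set with $m=6$ whose convex hull is not orthostochastic.
\end{itemize}
\end{Corollary}
\begin{proof}
If $n\le15$, every block has at most $8$ elements. A word of weight $6$ in $\F^3$ is impossible, since the two remaining points would also have sum zero. So all the codes are doubly even, and in particular self-orthogonal. If $m\le5$, all weights are $0$ or $4$. By Lemma \ref{three}, a code that is not self-orthogonal requires $|S|\ge1+3+3=7$. This proves the positive statements.

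Let $e_1,\dots,e_4$ be a basis of $\F^4$. For (i), take the translations by the elements of
\begin{equation}\label{seven}
S=\{0,\ e_1,\ e_2,\ e_1+e_2,\ e_3,\ e_4,\ e_3+e_4\}.
\end{equation}
The planes spanned by $e_1,e_2$ and by $e_3,e_4$ are words of $C(S)$ with exactly one common point. For (ii), take $S=\{0,e_1,e_2,e_3,e_4,e_1+e_2+e_3+e_4\}$, which is itself a word of weight $6$. For $n>16$, add fixed points to all the permutations.
\end{proof}

One might try to repair the condition by testing triples, or other subsets of bounded size, in place of pairs. This cannot succeed.

\begin{Corollary}\label{helly}
For every odd $m\ge7$, there is a simplex spanned by $m$ permutation matrices of order $2^{m-3}$ such that all its proper faces are unistochastic but the simplex itself is not.
\end{Corollary}
\begin{proof}
Divide $\{1,\dots,m\}$ into parts of sizes $1$, $3$ and $m-4$, and consider the two-dimensional code whose non-zero words are the unions of two parts. It is not self-orthogonal. Section \ref{codes} realizes it by $m$ translations of $\F^{m-3}$. Their matrices have disjoint supports, so they span a simplex. The words contained in a proper subset form a code of dimension at most $1$ with even weights, and such a code is self-orthogonal. It remains to apply Theorem \ref{main}.
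\end{proof}

\subsection{Maximal size}

\begin{Corollary}\label{size}
Suppose that the convex hull of $\cP$ is unistochastic. Then $|S|\le2k+2$ on every block of size $2^k$, with equality exactly when $C(S)$ is self-dual. The convex hull of a group of permutation matrices is unistochastic if and only if the group is an elementary abelian $2$-group whose orbits have at most $8$ points.
\end{Corollary}
\begin{proof}
A self-orthogonal code has dimension at most $|S|/2$, with equality exactly when it is self-dual. Together with (\ref{dim}), this gives the first statement. For a group, pairwise complementarity means that every element has square $1$, and then $S=V$ on every block. The inequality $2^k\le2k+2$ holds only for $k\le3$. For these $k$, the code is doubly even by the proof of Corollary \ref{threshold}.
\end{proof}

For example, the extended Golay code is self-dual and doubly even. It gives $24$ permutation matrices of order $2^{11}$ with an orthostochastic convex hull, and this set attains the bound.

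\section{Examples and applications}

\subsection{The counterexample of order 16}

Let $I$ and $J$ be the identity matrix and the all-ones matrix of order $4$. For $\theta\ge0$, put
$$
M(\theta)=\frac{1}{\theta+6}\Big(\theta\,I\otimes I+(J-I)\otimes I+I\otimes(J-I)\Big).
$$
This is the transition matrix of a rook on a $4\times4$ board that stays in place with probability $\theta/(\theta+6)$. It is a convex combination of the seven translations (\ref{seven}).

\begin{Theorem}\label{rook}
The matrix $M(\theta)$ is unistochastic if and only if $\theta\le2$.
\end{Theorem}
\begin{proof}
Let $\theta\le2$. Put $c=\sqrt{\theta/2}$, and choose $z$ with $|z|=1$ and ${\rm Re}\,z=-c$. The Hermitian matrix
$$
H=\begin{pmatrix}c&1&1&z\\1&c&z&1\\1&\bar z&-c&-1\\\bar z&1&-1&-c\end{pmatrix}
$$
satisfies $H^2=(c^2+3)I$. Hence $(H\otimes I+i\,I\otimes H)/\sqrt{\theta+6}$ is unitary, and its squared moduli form $M(\theta)$.

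Now let $\theta>2$, put $\lambda=\sqrt\theta$, and suppose that $M(\theta)$ is unistochastic. Denote by $a_1,a_2,a_3$ and by $b_1,b_2,b_3$ the non-zero vectors of the two planes in (\ref{seven}). By Lemma \ref{phases}, every $R_{a_i}$ anticommutes with every $R_{b_j}$. Moreover, for each ordering $(i,j,k)$ of $1,2,3$, we have
$$
N_i:=\{R_{a_j},R_{a_k}\}=-\lambda\{R_0,R_{a_i}\},\qquad
N'_i:=\{R_{b_j},R_{b_k}\}=-\lambda\{R_0,R_{b_i}\}.
$$
The anticommutator of two involutions commutes with both of them. So $N_i$ commutes with $R_0,R_{a_1},R_{a_2},R_{a_3}$. By its first expression, it also commutes with $R_{b_1},R_{b_2},R_{b_3}$. In the same way, $N_i'$ commutes with all seven matrices.

Thus the six Hermitian matrices $N_i,N_i'$ have a non-zero common eigenspace, and this space is invariant under all the $R_s$. Denote by $e,x_i,y_i$ the restrictions of $R_0,R_{a_i},R_{b_i}$ to it, and by $2\alpha_i,2\beta_i$ the eigenvalues of $N_i,N'_i$. Then $\alpha_i,\beta_i\in[-1,1]$ and
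$$
\{x_j,x_k\}=2\alpha_i,\qquad\{e,x_i\}=-2\alpha_i/\lambda,\qquad\{e,y_i\}=-2\beta_i/\lambda.
$$

Suppose first that $\alpha_p\ne0$ and $\beta_q\ne0$ for some $p,q$. Write $x=x_p$ and $y=y_q$. The matrices $N_pR_0R_{a_p}$ and $N'_qR_0R_{b_q}$ have degree $0$, so they commute. Hence $ex$ commutes with $ey$, that is, $xey=yex$. The operator
$$
f=e+(\alpha_px+\beta_qy)/\lambda
$$
then also satisfies $xfy=yfx$. But $f$, $x$ and $y$ anticommute pairwise, so $xfy=-yfx$. Therefore $f=0$. Squaring the resulting expression for $e$ gives $1=(\alpha_p^2+\beta_q^2)/\theta\le2/\theta$, a contradiction.

By symmetry, we may now assume that all the $\beta_i$ vanish. Then $y=y_1y_2y_3$ anticommutes with $e$ and with each $x_i$. For every ordering $(i,j,k)$, the product $ex_ix_jx_k$ therefore commutes with $y$. It also commutes with $ey$, since both are restrictions of diagonal matrices. Hence it commutes with $e$, and so $e$ commutes with $x_ix_jx_k$. Adding the orderings $(i,j,k)$ and $(i,k,j)$, we find that $e$ commutes with $\alpha_ix_i$.

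If $\alpha_i\ne0$, the unitary operator $ex_i$ is therefore equal to $\frac12\{e,x_i\}=-\alpha_i/\lambda$. This is impossible, because $|\alpha_i|<\lambda$. So all the $\alpha_i$ vanish. Then $e$ anticommutes with $x_1x_2x_3$, although we have just shown that it commutes with this product.
\end{proof}

\subsection{Sidon sets}

A subset of a vector space over $\F$ is a {\em Sidon set} if no four distinct elements of it have sum zero. For such sets, the obstruction depends only on the positions of the zeros.

\begin{Proposition}\label{pattern}
Let $S\subset V$ be a Sidon set that contains $0$ and spans $V$. There is a unitary matrix whose non-zero entries are exactly at the positions $(x,y)$ with $x+y\in S$ if and only if $C(S)$ is self-orthogonal.
\end{Proposition}
\begin{proof}
Sufficiency follows from Theorem \ref{main}. Conversely, in such a matrix the supports of two different rows have $0$ or $2$ common points. So the rows remain orthogonal when every non-zero entry is divided by its modulus. Thus $M_t$ is unistochastic for the uniform distribution $t$. Every sum in (\ref{unitarity}) has at most one term, so the $R_s$ form a Clifford system on $\widehat S$. By Proposition \ref{clifford}, the code is self-orthogonal.
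\end{proof}

For instance, consider the code of length $9$ whose non-zero words are the unions of two out of three disjoint triples. It gives nine pairwise complementary matrices of order $64$, and no convex combination of them with positive coefficients is unistochastic.

Following \cite{AZ}, a {\em unitary signing} of a graph is a Hermitian matrix with orthogonal rows that is obtained from the adjacency matrix by replacing each $1$ with a number of modulus $1$. A real unitary signing is called {\em orthogonal}. Alon and Zheng constructed unitary signings for the connected Cayley graphs of $\F^k$ with at most $k+1$ generators. They excluded them for Sidon sets with more than $2k+1$ generators, and they found the obstruction (\ref{condR}) to orthogonal signings. For Sidon sets, we obtain the complete answer.

\begin{Corollary}
Let $T$ be a Sidon set of non-zero vectors that spans $\F^k$. Its Cayley graph has a unitary signing if and only if {\rm (\ref{condC})} holds, and an orthogonal signing if and only if {\rm (\ref{condR})} holds.
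\end{Corollary}
\begin{proof}
A Hermitian matrix with the required moduli is a sum of signed translations $R_s$, $s\in T$. Since $T$ is a Sidon set, the anticommutators of different pairs have different non-zero degrees. So the square of the sum is diagonal exactly when the $R_s$ form a Clifford system. It remains to apply Proposition \ref{clifford}.
\end{proof}

{\bf Remark.} Commutativity of the phases is essential for the obstruction. For $\theta\ge2$, the quaternionic matrix
$$
\frac{1}{\sqrt{\theta+6}}\Big(\sqrt{\theta-2}\ I\otimes I+{\bf i}\,(J-2I)\otimes I+{\bf j}\,I\otimes(J-2I)\Big)
$$
is unitary and has squared moduli $M(\theta)$. Hence every $M(\theta)$ is qustochastic in the sense of \cite{CD}. We have not determined the quaternionic analogue of Theorem \ref{main}.

\end{document}
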